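\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rp}{\mathbb{R}^+}
\newcommand{\Qp}{\mathbb{Q}^+}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}[1]{\E\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\FDR}{\mathrm{FDR}}

\title{A simple proof of FDR control via an independent threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

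\begin{document}
\maketitle

\begin{abstract}
Blanchard and Roquain (2008) proved a general bound on the false discovery
rate (FDR) of self-consistent multiple testing procedures, under independence,
positive dependency (PRDS) and unspecified dependency. The substantial case
is PRDS, which is classically handled by a telescoping sum, together with a
discretization when the rejection volume is not discrete. We replace this
argument by one observation: between a null $p$-value and its rejection
threshold one can place a random variable that is independent of the
$p$-value. The bound then follows from the definition of a $p$-value. We obtain
the theorem in full, with arbitrary weights, countably many hypotheses and
possibly discrete or conservative $p$-values. The same construction covers the
weak form of the PRDS condition.
\end{abstract}

\section{Introduction}

The false discovery rate (FDR) of \citet{BH1995} is the mean fraction of errors
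among the rejections of a multiple testing procedure. \citet{BR2008}, cited
below as [BR], derived many results on this criterion from two conditions.
\emph{Self-consistency} asks that each rejected $p$-value be at most a threshold
determined by the volume of rejections. \emph{Dependency control} is an
inequality on the joint law of this volume and of a null $p$-value. That the two
conditions bound the FDR is a matter of summing over hypotheses; the work lies
in establishing the second one. For linear thresholds it reads
\begin{equation}\label{eq:goal}
\e{\frac{\ind{U\le V}}{V}}\le 1,
\end{equation}
where $U$ is a null $p$-value and $V$ is the threshold to which it is compared.

The purpose of this note is to give a direct reason for \eqref{eq:goal} under
the positive dependency (PRDS) condition of \citet{BY2001}. Under this condition
the quantile function $q(u,\cdot)$ of $V$ given $U=u$ is nonincreasing in $u$.
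Represent $V$ as $q(U,W)$, with $W$ uniform and independent of $U$, and put
\[
T=\sup_u\,\min\{u,\,q(u,W)\}.
\]
Then $T$ lies between $U$ and $V$, although it is independent of $U$. Hence
\[
\e{\frac{\ind{U\le V}}{V}}\le\e{\frac{\ind{U\le T}}{T}}\le 1.
\]
This is the whole argument. In comparison with the earlier proofs:
\begin{itemize}
\item the expectation is not split according to the value of $V$, and no
telescoping sum is formed;
\item the range of $V$ is immaterial, so that there is no grid, truncation or
passage to the limit;
\item the PRDS condition is used as it is defined, without first passing from
conditioning on $U=u$ to conditioning on $U\le u$.
\end{itemize}

The theorem itself is not new. Its remaining ingredients, namely the sum over
hypotheses and the calculation for unspecified dependencies, are already very
short in [BR]. We include them, essentially unchanged, so that the proof is
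complete.

Section~\ref{sec:setting} fixes the setting and states the theorem, which is
proved in Section~\ref{sec:dc} and applied to step-wise procedures in
Section~\ref{sec:appli}. Related work is discussed in
Section~\ref{sec:discussion}. The appendix treats the weak form of positive
dependency.

\section{FDR control for self-consistent procedures}\label{sec:setting}

\subsection{Preliminaries and notation}

Write $\Rp=[0,\infty)$ and $\Qp=\mathbb{Q}\cap\Rp$. A nonnegative random
variable $U$ is \emph{superuniform} if $\P(U\le t)\le t$ for all $t\ge0$; in
particular $U>0$ almost surely.

Let $\cH$ be a finite or countable set of hypotheses, $\cH_0\subset\cH$ the set
of true ones, and $\bp=(p_h)_{h\in\cH}\in[0,1]^{\cH}$ a family of $p$-values, with
$p_h$ superuniform for $h\in\cH_0$. Fix a finite measure $\Lambda$ on $\cH$, a
weight function $\pi:\cH\to[0,1]$ and a level $\alpha>0$. For $S\subset\cH$, put
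\[
|S|=\Lambda(S),\qquad \Pi(S)=\sum_{h\in S}\Lambda(\{h\})\,\pi(h).
\]
A multiple testing procedure is a map $\bp\mapsto R(\bp)\subset\cH$ for which each
$\ind{h\in R}$ is measurable, and
\[
\FDR(R)=\e{\frac{|R\cap\cH_0|}{|R|}}.
\]
We use the conventions $0/0=1/\infty=0$ and $\inf\emptyset=\infty$.

\begin{definition}[PRDS]
A set $D\subset[0,1]^{\cH}$ is \emph{nondecreasing} if it is stable under
coordinatewise increase. The family $\bp$ is \emph{PRDS on $\cH_0$} if, for every
$h\in\cH_0$ and every measurable nondecreasing $D$, the conditional probability
$u\mapsto\P(\bp\in D\mid p_h=u)$ has a nondecreasing version.
\end{definition}

A nondecreasing $[0,1]$-valued function given on a subset of $\Rp$ extends to one
on $\Rp$: take at $u$ the supremum of its values on $[0,u]$, or $0$ if there are
none. We therefore regard such versions as defined on all of $\Rp$.

\subsection{The two conditions and the main theorem}

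A \emph{shape function} is a nondecreasing map $\beta:\Rp\to\Rp$. To a
probability distribution $\nu$ on $(0,\infty)$ corresponds the shape function
$\beta_\nu(r)=\int_{(0,r]}x\,d\nu(x)$.

\begin{definition}[Self-consistency]
Put $L(r)=\{h\in\cH: p_h\le\alpha\pi(h)\beta(r)\}$. A procedure $R$ satisfies
$\mathbf{SC}(\alpha,\pi,\beta)$ if $R\subset L(|R|)$ almost surely.
\end{definition}

\begin{definition}[Dependency control]
A pair $(U,V)$ of nonnegative random variables satisfies $\mathbf{DC}(\beta)$ if
\[
\e{\frac{\ind{U\le c\beta(V)}}{V}}\le c\qquad\text{for all }c>0.
\]
\end{definition}

\begin{proposition}[{[BR, Proposition 2.7]}]\label{prop:sum}
If $R$ satisfies $\mathbf{SC}(\alpha,\pi,\beta)$ and $(p_h,|R|)$ satisfies
$\mathbf{DC}(\beta)$ for every $h\in\cH_0$, then $\FDR(R)\le\alpha\Pi(\cH_0)$.
\end{proposition}

\begin{proof}
A true hypothesis with $\pi(h)=0$ is almost surely not rejected. Summing over the
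$h\in\cH_0$ with $\Lambda(\{h\})\pi(h)>0$, we get
\[
\FDR(R)=\sum_h\Lambda(\{h\})\,\e{\frac{\ind{h\in R}}{|R|}}
\le\sum_h\Lambda(\{h\})\,\e{\frac{\ind{p_h\le\alpha\pi(h)\beta(|R|)}}{|R|}}
\le\alpha\Pi(\cH_0).\qedhere
\]
\end{proof}

The main result of [BR] combines this with their Propositions 3.3, 3.6 and 3.7.

\begin{theorem}\label{th:main}
Let $R$ be a multiple testing procedure, and assume one of the following.
\begin{itemize}
\item[(a)] For each $h\in\cH_0$, $p_h$ is independent of
$\bp_{-h}=(p_g)_{g\ne h}$ and $|R(\bp)|$ is nonincreasing in $p_h$; and
$\beta(r)=r$.
\item[(b)] The family $\bp$ is PRDS on $\cH_0$, $|R(\bp)|$ is nonincreasing in
$\bp$, and $\beta(r)=r$.
\item[(c)] The dependencies are arbitrary, and $\beta=\beta_\nu$ for some $\nu$.
\end{itemize}
Then $(p_h,|R|)$ satisfies $\mathbf{DC}(\beta)$ for every $h\in\cH_0$.
Consequently, if $R$ satisfies $\mathbf{SC}(\alpha,\pi,\beta)$, then
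\[
\FDR(R)\le\alpha\,\Pi(\cH_0).
\]
\end{theorem}

\section{Study of the dependency control condition}\label{sec:dc}

\subsection{The independent threshold}

We first record the construction described in the introduction. Rational values
of $t$ are used so that only countably many versions of conditional
probabilities have to be chosen.

\begin{lemma}\label{lem:between}
Let $F:\Rp\times\Qp\to[0,1]$ be nondecreasing in its first argument, let $W$ be
uniform on $(0,1)$, and put
\[
V_u=\inf\{t\in\Qp: F(u,t)\ge W\},\qquad T=\sup_{s\ge0}\,\min(s,V_s).
\]
Then, for every $u\ge 0$,
\begin{equation}\label{eq:between}
\min(u,V_u)\le T\le\max(u,V_u).
\end{equation}
\end{lemma}

\begin{proof}
For the lower bound, take $s=u$. For the upper bound, note that $V_s$ is
nonincreasing in $s$, so that $\min(s,V_s)$ is at most $u$ if $s\le u$, and at most
$V_u$ if $s\ge u$.
\end{proof}

Both $V_u$ and $T$ are nondecreasing functions of $W$, hence random variables in
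$[0,\infty]$. If $F(u,\cdot)$ agrees on $\Qp$ with the distribution function of a
law on $\Rp$, then $V_u$ is the $W$-quantile of this law, and therefore has this
law.

\begin{lemma}\label{lem:dc}
Let $U,V$ be nonnegative random variables with $U$ superuniform. Then $(U,V)$
satisfies $\mathbf{DC}(\beta)$ in each of the following cases.
\begin{itemize}
\item[(i)] $\beta(r)=r$, and for every $t\ge0$ the function
$u\mapsto\P(V\le t\mid U=u)$ has a nondecreasing version.
\item[(ii)] $\beta(r)=r$, and for every $t\ge0$ the function
$u\mapsto\P(V<t\mid U\le u)$ is nondecreasing on the set where $\P(U\le u)>0$.
\item[(iii)] $\beta=\beta_\nu$ for a probability distribution $\nu$ on
$(0,\infty)$.
\end{itemize}
\end{lemma}

Case (i) includes $V=g(U)$ with $g$ nonincreasing, for which the version is
$\ind{g(u)\le t}$. Thus the lemma contains all three parts of [BR, Lemma 3.2].
Case (ii) is not needed for Theorem~\ref{th:main} and is proved in the appendix.

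\begin{proof}[Proof of (i)]
Replacing $V$ by $cV$, we may assume $c=1$. Apply Lemma~\ref{lem:between} to the
nondecreasing versions $F(u,t)=\P(V\le t\mid U=u)$, with $W$ independent of $U$.
Since $\Qp$ is countable, $V_u$ has the conditional law of $V$ given $U=u$, for
almost every $u$ under the law of $U$. By \eqref{eq:between}, $u\le V_u$ implies
$u\le T\le V_u$. Hence
\[
\e{\frac{\ind{U\le V}}{V}\;\middle|\;U=u}
=\e{\frac{\ind{u\le V_u}}{V_u}}
\le\e{\frac{\ind{u\le T}}{T}}.
\]
Integrate with respect to the law of $U$. As $T$ is independent of $U$, and $U>0$
almost surely,
\[
\e{\frac{\ind{U\le V}}{V}}\le\e{\frac{\ind{U\le T}}{T}}
\le\sup_{t>0}\frac{\P(U\le t)}{t}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
We follow [BR]. Write $1/V=\int_V^\infty t^{-2}\,dt$. If $U\le c\beta_\nu(V)$ and
$V\le t$, then $U\le c\beta_\nu(t)$, an event of probability at most
$c\beta_\nu(t)$. By Fubini's theorem,
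\[
\e{\frac{\ind{U\le c\beta_\nu(V)}}{V}}
\le c\int_0^\infty\frac{\beta_\nu(t)}{t^2}\,dt
=c\int x\int_x^\infty\frac{dt}{t^2}\,d\nu(x)=c.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Fix $h\in\cH_0$ and put $(U,V)=(p_h,|R|)$. By Proposition~\ref{prop:sum}, it
suffices to check $\mathbf{DC}(\beta)$.

\paragraph{Independent case.}
Given $\bp_{-h}$, the variable $U$ is superuniform and $V$ is a nonincreasing
function of $U$. Lemma~\ref{lem:dc}(i) gives $\mathbf{DC}(\beta)$ conditionally on
$\bp_{-h}$, and hence unconditionally.

\paragraph{Positive dependencies (PRDS).}
For each $t\ge0$, the set $\{\mathbf{z}:|R(\mathbf{z})|\le t\}$ is measurable and
nondecreasing. The PRDS condition for these sets is the hypothesis of
Lemma~\ref{lem:dc}(i).

\paragraph{Unspecified dependencies.}
This is Lemma~\ref{lem:dc}(iii).\qed

\section{Applications}\label{sec:appli}

\subsection{Step-up, step-down and step-up-down procedures}

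Let $I=\Rp$, as in [BR], or $I=\{0,1,2,\dots\}$, as is customary when $\Lambda$ is
the counting measure. For $\lambda\in I$ with $\lambda\le|\cH|$, put
\[
A=\big\{r\in I:\ |L(s)|\ge s\text{ for all }s\in I
\text{ with }\min(\lambda,r)\le s\le r\big\}.
\]
This set contains $0$ and is bounded by $|\cH|$. It is also stable under
increasing limits: if $r_n\in A$ and $r_n\uparrow r$, then
$|L(r)|\ge|L(r_n)|\ge r_n$ for all $n$, and any $s\in[\lambda,r)$ belongs to some
$[\lambda,r_n]$. So $A$ has a largest element $\hat r$. The \emph{step-up-down
procedure of order $\lambda$} \citep{TLD1998} is $R=L(\hat r)$. The orders
$\lambda=|\cH|$ and $\lambda=0$ give the step-up and step-down procedures.

\begin{corollary}[{[BR, Theorems 4.1, 4.2 and 4.5]}]\label{cor:sud}
A step-up-down procedure of any order satisfies $\FDR(R)\le\alpha\Pi(\cH_0)$ if
$\beta(r)=r$ and the $p$-values are independent or PRDS on $\cH_0$. The same bound
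holds under arbitrary dependencies if $\beta=\beta_\nu$.
\end{corollary}

\begin{proof}
Since $\hat r\in A$, we have $|R|\ge\hat r$, so that
$R=L(\hat r)\subset L(|R|)$. Lowering the $p$-values can only enlarge each $L(s)$,
and therefore $A$, $\hat r$ and $R$. Thus $R$ is self-consistent with nonincreasing
volume, and Theorem~\ref{th:main} applies.
\end{proof}

As explained in [BR], the corollary includes FDR bounds of
\citet{BH1995,BH1997}, \citet{BY2001}, \citet{Sar2002} and \citet{GRW2006}.

\subsection{Weak positive dependency}

Following \citet{FDR2009}, many authors define PRDS by conditioning on $p_h\le u$
instead of $p_h=u$. Theorem~\ref{th:main}(b) and Corollary~\ref{cor:sud} remain
true under this weaker assumption: apply it to the sets
$\{\mathbf{z}:|R(\mathbf{z})|<t\}$ and use Lemma~\ref{lem:dc}(ii).

\section{Discussion and conclusion}\label{sec:discussion}

\subsection{Connection with other works}

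The proofs known to us for the general PRDS case descend from the telescoping
argument of \citet{BY2001}. Its most economical form is that of \citet{FDR2009},
presented by \citet{Wang2022} for the linear step-up procedure. The same device
is used by \citet{ZJRJ2020} and, recently, by \citet{Wei2026}; see also the
superuniformity lemma of \citet{RBWJ2019}. On this route one first deduces the
weak form of PRDS from the original one, by an argument going back to
\citet{Leh1966}. One then splits the expectation according to the value of $|R|$,
conditions each term on a different event $\{p_h\le u\}$, and compares neighbouring
terms so that the sum collapses. In the setting of Theorem~\ref{th:main} a further
step is needed, since $|R|$ can take a continuum of values (consider
$\cH=\{1,2,\dots\}$ and $\Lambda(\{h\})=2^{-h}$). For this, [BR] introduce a
truncated geometric grid and pass to the limit in two parameters. Here
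inequality \eqref{eq:between} replaces all of these steps. The only extra tool is
that a quantile function, evaluated at a uniform variable, reproduces its law.

The two parts of our construction have precedents. The representation of a
stochastically monotone pair by conditional quantiles is classical in the theory
of positive dependence \citep[see, e.g.,][Chapter~5]{BP1975}. The point where a
nonincreasing function crosses the diagonal is what [BR] use in the independent
case, in the proof of their Lemma 3.2(i). For the linear step-up procedure with
$\bp_{-h}$ fixed, this point is the familiar leave-one-out threshold, obtained by
setting $p_h=0$.

Closest in spirit is the work of \citet{FL2022}. In particular models, such as
one-sided Gaussian testing with nonnegative correlations, they condition on a
statistic that is independent of $p_h$ and given which $|R|$ is a nonincreasing
function of $p_h$. Their positive dependency assumption, made conditionally on such
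a statistic, is stronger than PRDS. Our variable $W$ plays the part of this
statistic, and PRDS alone is enough to produce it. We have not found this
reduction of the general PRDS case in the literature.

We claim no novelty for unspecified dependencies, where the functions $\beta_\nu$
are due to \citet{BF2007} and the calculation is that of [BR].

\subsection{Conclusion}

Independence is usually treated as an easy special case of PRDS. For the purpose
of bounding the FDR, the general case reduces to the easy one: the contribution of
each true hypothesis is at most what it would be for a threshold drawn
independently of its $p$-value. This explains why the same linear thresholds are
valid in both situations.

\appendix

\section{Proof of Lemma~\ref{lem:dc}(ii)}

As before, we may assume $c=1$. Put $F(u,t)=\P(V\le t\mid U\le u)$ if
$\P(U\le u)>0$, and $F(u,t)=0$ otherwise. Applying the hypothesis at $t'>t$ and
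letting $t'\downarrow t$ shows that $F$ is nondecreasing in $u$. Take $V_u$ and $T$
from Lemma~\ref{lem:between}; whenever $\P(U\le u)>0$, the variable $V_u$ has the
law of $V$ given $U\le u$. For $u,\varepsilon>0$, superuniformity and
\eqref{eq:between} give
\[
\P(U\le u,\ V\le u\le V+\varepsilon)
\le u\,\P(V_u\le u\le V_u+\varepsilon)
\le u\,\P(T\le u\le T+\varepsilon).
\]
On the event $\{U\le V\}$, every $u\in[V,V+\varepsilon]$ satisfies $U\le u$ and
$1/u\ge1/(V+\varepsilon)$. Dividing the last display by $u$ and integrating, we
thus obtain
\[
\varepsilon\,\e{\frac{\ind{U\le V}}{V+\varepsilon}}
\le\int_0^\infty\P(U\le u,\ V\le u\le V+\varepsilon)\,\frac{du}{u}
\le\int_0^\infty\P(T\le u\le T+\varepsilon)\,du\le\varepsilon.
\]
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$; monotone convergence yields
\eqref{eq:goal}.\qed

\end{document}
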